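\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\Ha}{\mathbb H}
\newcommand{\cO}{\mathcal O}
\newcommand{\bH}{\mathbf H}
\newcommand{\bM}{\mathbf M}
\newcommand{\bN}{\mathbf N}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\n}{n}

\begin{document}

\title{Hurwitz's theorem for quaternion algebras\\ of large discriminant}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The best constant in Hurwitz's approximation theorem is determined exactly for
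the maximal orders of the definite quaternion algebra of discriminant $p$, for a
set of primes $p$ of density one, and up to $o(\sqrt p)$ for all primes. The
upper part of the corresponding Lagrange spectrum is shown to be given by the
least positive values of indefinite binary quadratic forms.
\end{abstract}

\section{Introduction}\label{sec:intro}

Every irrational real number $\theta$ has infinitely many rational
approximations with
\[
 \left|\theta-\frac xy\right|<\frac{1}{y^2}.
\]
Hurwitz~\cite{Hurwitz} found that the numerator $1$ can be lowered to
$1/\sqrt5$ and no further. The question of the best constant arises again when
$\Q\subset\R$ is replaced by an imaginary quadratic field inside $\C$, or by a
definite rational quaternion algebra inside Hamilton's quaternions $\Ha$. In
each of these two cases there are infinitely many fields or algebras to
consider, one for each admissible discriminant. This paper is concerned with the
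quaternion algebras.

For the smallest discriminant, $D=2$, the constant is $\sqrt{2/5}$, by work of
Speiser~\cite{Speiser} and A.~L.~Schmidt~\cite{Schmidt69,Schmidt74}. The known
determinations of such constants rest on the geometry of one particular
tessellation or fundamental domain (see also~\cite{Vulakh99}), and this geometry
becomes unmanageable as $D$ grows. The companion problem for positive definite
forms has been solved: Chenevier and Paulin~\cite{CP} showed that the Hermite
constant of binary Hamiltonian forms is $\sqrt D$ for every $D$. We know of no
published determination of the Hurwitz constant for an infinite family of
algebras.

Here the constant is found for almost every prime discriminant $p$. The answer
depends on the small quadratic non-residues of $p$. It is $\sqrt{p/5}$ for half
of all primes, $\sqrt{p/6}$ for a quarter, $\sqrt{p/7}$ for an eighth and
$\sqrt{p/8}$ for a sixteenth, and a single formula gives the value for almost
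all the others (Theorem~\ref{thm:primes}). This follows from an analogue of
Markov's theorem (Theorem~\ref{thm:spectrum}), which lists all the approximation
constants exceeding a fixed multiple of $\sqrt D$ when the prime factors of $D$
are large enough. The method does not say how large they must be, and it does
not cover every discriminant (see~\S\ref{subsec:remaining}).

The real and complex results are recalled in~\S\ref{sec:classical}.
In~\S\ref{sec:setting} the quaternionic problem is translated into one about the
null vectors of a lattice $L$ of signature $(5,1)$. The theorems are stated
in~\S\ref{sec:results}, and two results needed from the literature are set out
in~\S\ref{sec:tools}.

The proof has two halves. In the easier one (\S\ref{sec:occur}), badly
approximable quaternions are constructed from binary forms embedded in the dual
lattice $L^*$, and their constants are computed. The harder one
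(\S\ref{sec:only}) shows that there are no other quaternions with large
constants. Rigidity of $2$-adic unipotent flows is used to prove that if
$\theta$ is very badly approximable, then $L^*$ has exceptionally short vectors
at every small scale. A separation lemma then confines all these vectors to one
plane, which carries the binary form.

\section{Real and complex approximation constants}\label{sec:classical}

\paragraph{The real numbers.}
The approximation constant of a real irrational $\theta$ is the lower limit of
$y^2|\theta-x/y|$ as $x/y\to\theta$. The set of these constants is the Lagrange
spectrum, and its largest element is $1/\sqrt5$. Markov showed that the part
above $1/3$ is discrete and comes from quadratic irrationals
(see~\cite[Ch.~II]{Cassels}).

\paragraph{The complex numbers.}
For an imaginary quadratic field, $y^2$ is replaced by $|y|^2$ divided by the
norm of the ideal $(x,y)$, a quantity which depends only on $x/y$. The largest
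constant is $1/\sqrt3$ for $\Q(i)$, by Ford~\cite{Ford}, and $13^{-1/4}$ for
$\Q(\sqrt{-3})$, by Perron~\cite{Perron}. A number of other fields have been
treated individually~\cite{Vulakh95,Vulakh99}. Ford's interpretation of these
constants by geodesics in hyperbolic space was extended to negatively curved
manifolds by Hersonsky and Paulin~\cite{HP}. Parkkonen and Paulin~\cite{PP09}
proved that spectra of this kind, including quaternionic ones, are closed. The
same geodesics lie behind the norms in~\S\ref{subsec:norms}, although no
hyperbolic geometry will be needed.

\section{Approximation from a definite quaternion algebra}\label{sec:setting}

\subsection{Preliminaries on maximal orders}

For $x\in\Ha$ write $\n(x)=x\bar x=|x|^2$ and $\tr(x)=x+\bar x$. Let
$B\subset\Ha$ be a definite quaternion algebra over $\Q$. Its
\emph{discriminant} $D$ is the product of the primes $p$ for which
$B\otimes\Q_p$ is a division algebra. Let $\cO$ be a maximal order of $B$, and
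let $\cO^\sharp$ be its dual for the form $\tr(x\bar y)$. A subscript $p$
denotes completion. The following facts can be found in~\cite{Voight}.

If $p\nmid D$, then $\cO_p=\cO_p^\sharp\cong M_2(\Z_p)$, with $\n$ corresponding
to the determinant. If $p\mid D$, then
\[
 \cO_p=\{x:\n(x)\in\Z_p\},\qquad \cO_p^\sharp=\{x:p\n(x)\in\Z_p\},
\]
and $\cO_p^\sharp/\cO_p$ is a plane over $\F_p$. The form $\tr(x\bar y)$ has
determinant $D^2$ on $\cO$, so that $\cO$ has covolume $D/4$ in $\Ha$.

\subsection{Denominators and the Hurwitz constant}

The \emph{denominator} $c(r)$ of $r\in B$ is the least positive integer $c$ such
that $cr\in\cO$ and $c\n(r)\in\Z$. If $r=xy^{-1}$ with $x,y\in\cO$, then $c(r)$
is $|y|^2$ divided by the reduced norm of the ideal $\cO x+\cO y$. This is the
normalisation of~\cite{PP21}, and it matches that of~\S\ref{sec:classical}. For
$\theta\in\Ha\setminus B$ put
\[
 \nu(\theta)=\liminf_{r\in B,\ r\to\theta}c(r)\,|\theta-r|.
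\]
The \emph{Hurwitz constant} of $\cO$ is
\[
 C(\cO)=\sup\{\nu(\theta):\theta\in\Ha\setminus B\}.
\]
When $D=2$, $\nu(\theta)$ is the lower limit of $|y|\,|\theta y-x|$, and
$C(\cO)$ is the constant of Speiser and Schmidt.

\subsection{A Lorentzian lattice}

On $V=\R\times\Ha\times\R$ take the quadratic form $q(a,z,c)=\n(z)-ac$, of
signature $(5,1)$. Its bilinear form is
\[
 \ip{w}{w'}=q(w+w')-q(w)-q(w')=\tr(z\bar z')-ac'-a'c.
\]
The lattice $L=\Z\times\cO\times\Z$ has determinant $-D^2$, and its dual is
$L^*=\Z\times\cO^\sharp\times\Z$. A \emph{null vector} is a non-zero $w$ with
$q(w)=0$. Every null vector is a multiple of
\[
 u_\infty=(1,0,0)\quad\text{or of}\quad u_\theta=(\n(\theta),\theta,1)
 \quad(\theta\in\Ha).
\]
The primitive null vectors of $L$ are $\pm u_\infty$ and $\pm w_r$, where
$w_r=c(r)u_r$ and $r\in B$. Note that
\begin{equation}\label{eq:dist}
 \ip{u_\theta}{u_{\theta'}}=-|\theta-\theta'|^2,\qquad
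 \ip{u_\theta}{u_\infty}=-1.
\end{equation}
For $p\nmid D$, the lattice $L_p=L_p^*$ has a \emph{hyperbolic basis}
$e_1,e_1',e_2,e_2',e_3,e_3'$, that is, one in which
$q=x_1x_1'+x_2x_2'+x_3x_3'$. The situation at the other primes is as follows.

\begin{lemma}\label{lem:dual}
The form $Dq$ takes integer values on $L^*$. For $p\mid D$, its reduction modulo
$p$ is the pull-back of an anisotropic form on the plane $L_p^*/L_p$. Every null
vector of $L^*$ lies in $L$.
\end{lemma}

\begin{proof}
The first statement follows from the description of $\cO^\sharp$. If $p\mid D$,
$h\in L_p^*$ and $w\in L_p$, then
\[
 Dq(h+w)-Dq(h)=D\ip hw+Dq(w)\equiv0\pmod p.
\]
If $h=(a,z,c)$ has $Dq(h)\equiv0\pmod p$, then $\n(z)\in\Z_p$, whence
$h\in L_p$. This proves the remaining statements.
\end{proof}

For $v=(x,y)\in\Ha^2$ and $h\in V$, put
\[
 w(v)=(\n(x),x\bar y,\n(y)),\qquad F_h(v)=\ip{h}{w(v)}.
\]
The vector $w(v)$ is null when $v\ne0$, and every null vector of $L$ is a
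multiple of $w(v)$ for some $v\in B^2$. The $F_h$ are the binary Hamiltonian
forms. They are exactly the real quadratic forms on $\Ha^2$ which are invariant
under right multiplication by quaternions of norm one. Since $w(\cO^2)$
generates $L$, the form $F_h$ takes integer values on $\cO^2$ if and only if
$h\in L^*$.

\subsection{The norms attached to a quaternion}\label{subsec:norms}

Fix $\theta\in\Ha$. For $w=(a,z,c)$ write $X=-\ip{w}{u_\theta}$, so that
\begin{equation}\label{eq:qX}
 q(w)=|z-c\theta|^2-cX.
\end{equation}
For $t\in\R$ define
\[
 g_t(x,y)=\bigl(e^{t/2}(x-\theta y),\,e^{-t/2}y\bigr),\qquad
 A_tw=(e^tX,\,z-c\theta,\,e^{-t}c).
\]
The map $g_t$ has determinant $1$ on $\Ha^2=\R^8$ and commutes with right
multiplication. The map $A_t$ preserves $q$, and $w(g_tv)=A_tw(v)$. Hence
\begin{equation}\label{eq:transport}
 F_h\circ g_t^{-1}=F_{A_th}.
\end{equation}
The Euclidean norm $\|\cdot\|_t$ on $V$ is defined by
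\[
 \|w\|_t^2=e^{2t}X^2+2|z-c\theta|^2+e^{-2t}c^2 .
\]
It satisfies
\begin{equation}\label{eq:norms}
 |\ip w{w'}|\le\|w\|_t\|w'\|_t,\qquad \|w\|_{t+s}\le e^{|s|}\|w\|_t,
 \qquad \|w(v)\|_t=|g_tv|^2 .
\end{equation}
In particular,
\begin{equation}\label{eq:wr}
 \|w_r\|_t=c(r)\bigl(e^t|\theta-r|^2+e^{-t}\bigr),\qquad \|u_\infty\|_t=e^t.
\end{equation}

\section{The quaternionic approximation constants}\label{sec:results}

Let $f=\alpha x^2+\beta xy+\gamma y^2$ be an integral binary form with
discriminant $\Delta=\Delta(f)=\beta^2-4\alpha\gamma>0$. Let $\mu=\mu(f)$ be the
least \emph{positive} value of $f$ on $\Z^2$. The form will be called
\emph{inert} for $D$ if the Kronecker symbol $(\Delta/p)$ is $-1$ for every
$p\mid D$, or equivalently if $f$ is anisotropic modulo each such $p$. In this
case $\Delta$ is prime to $D$ and is not a square. Put
\[
 \Sigma_D=\left\{\frac{\mu(f)}{\Delta(f)}: f\text{ is inert for }D\right\},
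 \qquad \kappa(D)=\max\Sigma_D.
\]
Inert forms exist by the Chinese remainder theorem. Reduction theory gives
$\mu\le\sqrt\Delta$, so that $\mu/\Delta>\eps$ implies $\Delta<\eps^{-2}$. Thus
$\Sigma_D$ accumulates only at $0$, and the maximum exists.

\paragraph{A lower bound for every discriminant.}

\begin{theorem}\label{thm:lower}
Every maximal order $\cO$ of discriminant $D$ satisfies
$C(\cO)\ge\sqrt{\kappa(D)D}$.
\end{theorem}

For $D=2$ the form $x^2+xy-y^2$ is inert, and the bound is the exact value
$\sqrt{2/5}$.

\paragraph{Markov's theorem for large discriminants.}

\begin{theorem}\label{thm:spectrum}
For each $\eps>0$ there is a number $P$ with the following property. If every
prime factor of $D$ exceeds $P$, then for every maximal order of discriminant
$D$,
\[
 \left\{\frac{\nu(\theta)^2}{D}:\theta\in\Ha\setminus B\right\}\cap(\eps,\infty]
 \;=\;\Sigma_D\cap(\eps,\infty).
\]
Moreover, each $\theta$ with $\nu(\theta)^2>\eps D$ lies in $B+B\sqrt\Delta$ for
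some positive integer $\Delta<\eps^{-2}$.
\end{theorem}

\paragraph{Hurwitz's theorem for prime discriminants.}

\begin{theorem}\label{thm:primes}
For each prime $p$, let $C_p$ be the Hurwitz constant of any maximal order of
discriminant $p$. Then
\[
 C_p=\sqrt{\kappa(p)\,p}
\]
for a set of primes of density one, and $C_p^2=(\kappa(p)+o(1))\,p$ as
$p\to\infty$ through all primes. For all sufficiently large $p$,
\[
 C_p=\begin{cases}
 \sqrt{p/5}&\text{when }(5/p)=-1,\\
 \sqrt{p/6}&\text{when }(5/p)=1,\ (3/p)=-1,\\
 \sqrt{p/7}&\text{when }(5/p)=(3/p)=1,\ (7/p)=-1,\\
 \sqrt{p/8}&\text{when }(5/p)=(3/p)=(7/p)=1,\ (2/p)=-1,
 \end{cases}
\]
and $C_p<\sqrt{p/8}$ otherwise.
\end{theorem}

\section{Quaternary forms and limits of orbits}\label{sec:tools}

The standard arithmetic of quadratic forms will be used freely, in particular
the theorems of Witt, Hasse--Minkowski and Meyer, and strong
approximation~\cite{OMeara}. Two deeper results are also required.

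\subsection{Representation by quaternary forms}

The first is Kloosterman's theorem on quaternary forms, with congruence
conditions (see~\cite{Malyshev,HJ}).

\begin{theorem}\label{thm:Kl}
Let $K$ be a lattice of rank $4$ with a positive definite integer-valued
quadratic form $q$. Let $z\in K^*$ and $N\ge1$. Then there is a $\xi_0$ with the
following property. Suppose that $\xi>\xi_0$ is rational, that $|\xi|_p\ge1/N$
for all $p\mid 2\det K$, and that $\xi\in q(z+K_p)$ for every prime $p$. Then
$\xi\in q(z+K)$.
\end{theorem}

\subsection{Limits of closed orbits}

The second is the $S$-arithmetic form, due to Gorodnik and
Oh~\cite[Theorem~4.6]{GO}, of a theorem of Mozes and Shah~\cite{MS}. It rests on
the measure classification of Ratner~\cite{Ratner} and of Margulis and
Tomanov~\cite{MT}. Only a special case is stated. Put
\[
 \Q_S=\R\times\Q_2,\qquad G=\SL_8(\Q_S),\qquad \Gamma=\SL_8(\Z[1/2]).
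\]

\begin{theorem}[Gorodnik--Oh]\label{thm:GO}
Let $\bH_i\subset\SL_8$ be simply connected, absolutely almost simple
$\Q$-subgroups which are isotropic over $\Q_2$, and let $x_i\in G$. Suppose that
the invariant probability measures on the orbits $x_i\bH_i(\Q_S)\Gamma/\Gamma$
converge to a probability measure. Then the limit is the invariant measure on a
closed orbit $xM\Gamma/\Gamma$, where $x\in G$ and $M$ is a closed subgroup of
finite index in $\bM(\Q_S)$ for a connected $\Q$-subgroup $\bM$ of $\SL_8$.
Moreover, there are $\gamma_i\in\Gamma$ and $k_i\in\bH_i(\Q_S)$ such that
\[
 x_ik_i\gamma_i\to x,\qquad\text{and}\qquad
 \gamma_i^{-1}\bH_i\gamma_i\subset\bM\ \text{ for all large }i.
\]
\end{theorem}

In our application the real groups $\bH_i(\R)$ are compact. The idea of using
unipotent flows at a finite prime in such a situation is that of Ellenberg and
Venkatesh~\cite{EV}.

\section{The proof that the values in $\Sigma_D$ occur}\label{sec:occur}

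\subsection{Binary forms in the dual lattice}

A primitive sublattice $\Pi\subset L^*$ of rank $2$ will be said to \emph{carry}
the form $f$ if it has a basis $h_1,h_2$ with $Dq(xh_1+yh_2)=f(x,y)$.

\begin{lemma}\label{lem:embed}
Every form $f$ which is inert for $D$ is carried by some $\Pi$.
\end{lemma}

\begin{proof}
We first find a primitive representation of $f/D$ by each $L_p^*$. If
$p\nmid D$, write $f/D=\alpha'x^2+\beta'xy+\gamma'y^2$ and take the vectors
$e_1+\alpha'e_1'$ and $\beta'e_1'+e_2+\gamma'e_2'$. If $p\mid D$, lift a basis of
$L_p^*/L_p$. By Lemma~\ref{lem:dual}, the lifts span a primitive sublattice on
which $Dq$ is anisotropic modulo $p$. Any binary form over $\Z_p$ which is
anisotropic modulo $p$ is equivalent to the norm form of the unramified quadratic
extension, so this sublattice represents $f/D$.

The form $f/D$ is also represented by $V$ over $\R$. By the Hasse--Minkowski
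theorem, it is represented by rational vectors $h_1,h_2$. These span a primitive
sublattice of $L_p^*$ for all but finitely many $p$. At each remaining prime,
Witt's theorem gives an isometry $\sigma_p$ of $L\otimes\Q_p$ taking them to a
primitive representation. Their orthogonal complement has dimension $4$, so we
can adjust $\sigma_p$ by an isometry of that complement to have determinant and
spinor norm $1$. Strong approximation~\cite[104:4]{OMeara} now gives a rational
isometry $\sigma$ which is close to $\sigma_p$ at these primes and preserves
$L_p^*$ at all the others. The vectors $\sigma h_1,\sigma h_2$ span the required
$\Pi$.
\end{proof}

\subsection{The proof of Theorem~\ref{thm:lower}}

Let $\Pi$, with basis $h_1,h_2$, carry the inert form $f$. As $\Delta$ is
positive and not a square, the plane $\Pi\otimes\R$ contains two null lines. They
are defined over $\Q(\sqrt\Delta)$ and are not rational. They are therefore
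spanned by $u_\theta$ and $u_{\theta'}$, where $\theta,\theta'$ lie in
$B+B\sqrt\Delta$ but not in $B$. We call $\theta$ and $\theta'$ the \emph{ends}
of $\Pi$.

For $w\in V$, let $w_\Pi$ be its orthogonal projection to $\Pi\otimes\R$, and put
$m_j=\ip w{h_j}$. Computing $q(w_\Pi)$ in the two bases $h_1,h_2$ and
$u_\theta,u_{\theta'}$ gives
\begin{equation}\label{eq:proj}
 -q(w_\Pi)=\frac{D}{\Delta}f(m_2,-m_1)
 =-\frac{\ip w{u_\theta}\ip w{u_{\theta'}}}{\ip{u_\theta}{u_{\theta'}}}.
\end{equation}
When $w=w_r$, the $m_j$ are integers, and by~\eqref{eq:dist} this reads
\begin{equation}\label{eq:key}
 \bigl(c(r)|\theta-r|\bigr)^2\,\frac{|\theta'-r|^2}{|\theta'-\theta|^2}
 =\frac D\Delta f(m_2,-m_1).
\end{equation}
The left side is positive, so the right side is at least $D\mu/\Delta$. Letting
$r\to\theta$ shows that
\begin{equation}\label{eq:lower}
 \nu(\theta)^2\ge D\mu/\Delta .
\end{equation}
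Together with Lemma~\ref{lem:embed}, this proves Theorem~\ref{thm:lower}.

\subsection{The exact constant of an end}

\begin{lemma}\label{lem:exact}
For each $\Delta_0$ there is a $D_0$ with the following property. If $D>D_0$ and
$\Pi$ carries an inert form with $\Delta\le\Delta_0$, then each end $\theta$ of
$\Pi$ satisfies $\nu(\theta)^2=D\mu/\Delta$.
\end{lemma}

\begin{proof}
Let $m_1,m_2$ be any integers with $f(m_2,-m_1)=\mu$. We claim that for $D$ large
in terms of $\Delta_0$ alone, there is a $w\in L$ with
\begin{equation}\label{eq:system}
 q(w)=0,\qquad \ip w{h_1}=m_1,\qquad \ip w{h_2}=m_2 .
\end{equation}

Since $\Pi$ is primitive in $L^*$, the lattice $L$ projects onto the dual of
$\Pi$. Thus some $w_0\in L$ satisfies the two linear equations. The kernel
$K=L\cap\Pi^\perp$ of the projection is positive definite of rank $4$, with
\[
 \det K=\det L\cdot\det\Pi=(-D^2)(-\Delta/D^2)=\Delta.
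\]
Let $z\in K^*$ be the projection of $w_0$ to $\Pi^\perp$. By~\eqref{eq:proj},
solving~\eqref{eq:system} in $L$ amounts to representing $\xi=D\mu/\Delta$ by
$z+K$, and similarly over each $\Z_p$. Up to isometry, the pairs
$(K,\,z\bmod K)$ lie in a finite set depending only on $\Delta_0$. As $D$ is
squarefree, $|\xi|_p\ge1/(2\Delta\mu)$ for $p\mid2\Delta$. By
Theorem~\ref{thm:Kl}, it is therefore enough to prove solubility over each
$\Z_p$.

If $p\mid D$, then $p\nmid\Delta$. Hence $K_p$ is unimodular of rank $4$ and
contains $z$. It has a hyperbolic plane as a summand, and so it represents
$\xi\in\Z_p$.

If $p\nmid D$, let $\overline\Pi$ be the image of $\Pi$ in $L_p/pL_p$. The zeros
of $q$ in this plane form either a totally isotropic subspace or a pair of
non-orthogonal lines. By Witt's theorem and Hensel's lemma, a hyperbolic basis of
$L_p$ can be chosen so that, modulo $p$, these zeros lie in the span of
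$e_1,e_2$ in the first case, and are the multiples of $e_1$ or $e_1'$ in the
second. Let $T$ be the $\Z_p$-span of $e_1',e_2',e_3'$ in the first case and of
$e_1+e_2,\ e_1'-e_2',\ e_3$ in the second. Then $q$ vanishes on $T$. The
reduction of $T$ is its own orthogonal complement and meets $\overline\Pi$
trivially. It follows that $w\mapsto(\ip w{h_1},\ip w{h_2})$ maps $T$ onto
$\Z_p^2$, so~\eqref{eq:system} has a solution in $T$. This proves the claim.

By~\eqref{eq:proj}, $\ip w{u_\theta}$ and $\ip w{u_{\theta'}}$ are constant
multiples of the two linear factors of $f(m_2,-m_1)$. Applying powers of an
automorph of $f$ of infinite order, we obtain solutions of $f(m_2,-m_1)=\mu$
along which $\ip w{u_\theta}/\ip w{u_{\theta'}}\to0$. By~\eqref{eq:dist}, the
corresponding null vectors $w$ are eventually integer multiples of vectors $w_r$
with $r\to\theta$. For these $r$, the right side of~\eqref{eq:key} is at most
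$D\mu/\Delta$. Hence equality holds in~\eqref{eq:lower}.
\end{proof}

\section{The proof that no other large values occur}\label{sec:only}

Let $\eta>0$. A pair $(\theta,t)$ will be called \emph{$\eta$-deep} if
\[
 \|w\|_t\ge\eta\sqrt D\qquad\text{for every null vector }w\in L .
\]
For $R\ge1$, the set of \emph{short dual vectors} is
\[
 S_t(R)=\bigl\{h\in L^*:\|h\|_t\le R/\sqrt D\bigr\}.
\]
We show that at a deep pair there cannot be many independent short dual vectors,
and then that there must be some.

\subsection{A separation lemma}

The next lemma is proved in the manner of the simplex lemma of Davenport and
W.~M.~Schmidt: a determinant is too small to be non-zero.

\begin{lemma}\label{lem:sep}
If $(\theta,t)$ is $\eta$-deep and $D>\max(6R^6,\,6R^5/\eta)$, then $S_t(R)$
spans a space of dimension at most $2$.
\end{lemma}

\begin{proof}
Suppose that $h_1,h_2,h_3\in S_t(R)$ are independent. By~\eqref{eq:norms}, the
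integer matrix $(D\ip{h_i}{h_j})$ has entries of modulus at most $R^2$, so its
determinant has modulus at most $6R^6<D$. By Lemma~\ref{lem:dual}, the matrix has
rank at most $2$ modulo each $p\mid D$. The determinant is thus divisible by $D$
and must vanish.

The kernel of the matrix contains a non-zero integer vector $(n_1,n_2,n_3)$ with
$|n_i|\le2R^4$. Then $h=\sum n_ih_i$ is a null vector of $L^*$, and so lies in
$L$ by Lemma~\ref{lem:dual}. But $\|h\|_t\le6R^5/\sqrt D<\eta\sqrt D$, a
contradiction.
\end{proof}

\subsection{Invariant quadratic forms}

\begin{lemma}\label{lem:inv}
Let $W$ be a $\Q$-vector space of dimension at most $8$, and let
$\bN\subset\SL(W)$ be a connected semisimple group which is defined and
anisotropic over $\Q$. Suppose that $\bN(\C)$ contains a copy of $\SL_2(\C)$
which lies in no proper connected normal subgroup, and which acts on $W\otimes\C$
as a sum of copies of the standard representation. Then the $\bN$-invariant
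rational quadratic forms have no common zero in $W\setminus\{0\}$.
\end{lemma}

\begin{proof}
We show first that the ring of invariants of $\bN$ is generated by quadratic
forms. Work over $\C$. The element $\operatorname{diag}(1,-1)$ of
$\mathfrak{sl}_2$ has a non-zero component in every simple factor of the Lie
algebra of $\bN$. On each irreducible constituent of $W\otimes\C$ its eigenvalues
are $1$ and $-1$, with equal multiplicities. A tensor product of non-trivial
representations of two factors would give at least three eigenvalues. Hence each
constituent is a non-trivial representation of just one simple factor, and has
dimension $2$, $4$, $6$ or $8$.

The condition on the eigenvalues also excludes the higher symmetric powers for
$\SL_2$, and the representations of $\SL_3$ of dimensions $6$ and $8$. The ring
of invariants is the tensor product of the rings belonging to the simple factors,
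each acting on the sum of its own constituents. The actions which remain are
\begin{itemize}
\item $\SL_2$ on at most four vectors;
\item $\operatorname{Sp}_4$ on at most two vectors, or $\SL_4$ on vectors and
 covectors, at most two in all;
\item $\SL_m$, $\operatorname{Sp}_m$ or $\operatorname{SO}_m$ on one vector, with
 $m=6$ or $8$;
\item $\operatorname{Spin}_7$ on one spinor.
\end{itemize}
In the first three cases, the first fundamental theorem of invariant
theory~\cite{Weyl} shows that the invariants are generated by a (possibly empty)
set of quadratic forms. The same holds in the last case, since the compact form
of $\operatorname{Spin}_7$ is transitive on the $7$-sphere.

The quadratic generators can be taken to be rational. A common zero $v\ne0$ of
them is annihilated by every homogeneous invariant of positive degree, so $0$
lies in the closure of its orbit. If $v$ were rational, Kempf's
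theorem~\cite{Kempf} would give a non-trivial one-parameter subgroup
$\mathbb G_m\to\bN$ defined over $\Q$. This is impossible, as $\bN$ is
anisotropic.
\end{proof}

\subsection{The existence of short dual vectors}

The main part of the proof is the following lemma.

\begin{lemma}\label{lem:short}
For each $\eta>0$ there is an $R_0\ge1$ with the following property. If $D>R_0$
is odd and $(\theta,t)$ is $\eta$-deep, then no null vector of $L$ is orthogonal
to the whole of $S_t(R_0)$.
\end{lemma}

\begin{proof}
Suppose not. Then there are maximal orders $\cO^{(i)}\subset B_i$ with odd
discriminants $D_i\to\infty$, and $\eta$-deep pairs $(\theta_i,t_i)$, such that
for each $i$
\begin{equation}\label{eq:contra}
 \text{the forms $F_h$ with $h\in S_{t_i}(i)$ have a common zero in }
 B_i^2\setminus\{0\}.
\end{equation}
Identify $(\cO^{(i)})^2$ with $\Z^8$, and hence $B_i^2$ with $\Q^8$, by a
positively oriented basis. The map $(4/D_i)^{1/4}g_{t_i}$ then becomes an element
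$y_i$ of $\SL_8(\R)$. Put $x_i=(y_i,1)\in G$. Let $\bH_i\subset\SL_8$ be the
group of right multiplications by elements of norm one in $B_i$. It is a
$\Q$-form of $\SL_2$, and it splits over $\Q_2$ because $D_i$ is odd.

\smallskip
\emph{The orbits stay in a compact set.} The map
\[
 (y,y')\Gamma\longmapsto y\bigl(\Z[1/2]^8\cap y'^{-1}\Z_2^8\bigr)
\]
from $G/\Gamma$ to the space of unimodular lattices in $\R^8$ is the quotient by
the compact group $\SL_8(\Z_2)$, and so is proper. Real right multiplications of
norm one are isometries which commute with $g_{t_i}$. Thus a point of
$x_i\bH_i(\Q_S)\Gamma/\Gamma$ is sent to a lattice isometric to
$(4/D_i)^{1/4}g_{t_i}(J\times J)$, where $J\subset B_i$ is a lattice with
$J_p=\cO^{(i)}_p$ for odd $p$ and $J_2=\cO^{(i)}_2b$ for some $b$ of norm one.

Right multiplication by $b$ does not change $w(v)$. Hence for non-zero
$v\in J\times J$, the null vector $w(v)$ lies in every completion of $L$, and so
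in $L$. By~\eqref{eq:norms} and deepness,
\[
 \bigl|(4/D_i)^{1/4}g_{t_i}v\bigr|^2=2D_i^{-1/2}\|w(v)\|_{t_i}\ge2\eta .
\]
By Mahler's criterion, all the orbits lie in one compact subset of $G/\Gamma$.

After passing to a subsequence, Theorem~\ref{thm:GO} applies and provides $\bM$,
$\gamma_i$ and $k_i$. The limiting orbit is compact, so
$\bM(\Q_S)/\bM(\Z[1/2])$ is compact. Therefore every reductive quotient of $\bM$
is anisotropic over $\Q$~\cite[Theorem~5.7]{PR}.

\smallskip
\emph{The limit has enough invariant forms.} Let $W\subset\Q^8$ be a minimal
non-zero $\bM$-stable subspace. Then $\gamma_iW$ is $\bH_i$-stable, so it is a
right $B_i$-submodule of $B_i^2$. Thus $\dim W$ is $4$ or $8$, and
$\gamma_i^{-1}\bH_i\gamma_i$ acts on $W\otimes\C$ as a sum of standard
representations.

Since $W$ is irreducible, the image of $\bM$ in $\GL(W)$ is reductive, and hence
anisotropic. Consider its smallest connected normal subgroup containing the image
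of $\gamma_i^{-1}\bH_i\gamma_i$. This subgroup is semisimple and defined over
$\Q$. There are only finitely many such subgroups, so we may assume that it is
the same group $\bN$ for all $i$. By Lemma~\ref{lem:inv}, there are non-zero
rational $\bN$-invariant quadratic forms $\Phi_1,\dots,\Phi_s$ on $W$ with no
common non-zero rational zero. Each $\Phi_j\circ\gamma_i^{-1}$ is an
$\bH_i$-invariant form on $\gamma_iW$.

If $\dim W=4$, then $\gamma_iW\cong B_i$, and $\Phi_1$ is similar to the norm
form of $B_i$. It is then anisotropic at exactly the primes dividing $D_i$, for
every $i$. This contradicts $D_i\to\infty$. Hence $W=\Q^8$.

\smallskip
\emph{The invariant forms are short dual vectors.} Scale the $\Phi_j$ to have
integer coefficients. The form $\Psi_{ij}=\Phi_j\circ\gamma_i^{-1}$ has
coefficients in $\Z[1/2]$. Write $k_i=(k_{i,\infty},k_{i,2})$. By the invariance
of $\Psi_{ij}$,
\[
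 \Psi_{ij}=\Phi_j\circ(k_{i,2}\gamma_i)^{-1}\ \text{ over }\Q_2,\qquad
 \Psi_{ij}\circ y_i^{-1}=\Phi_j\circ(y_ik_{i,\infty}\gamma_i)^{-1}
 \ \text{ over }\R .
\]
Both right-hand sides are bounded, because $x_ik_i\gamma_i$ converges. The first
identity shows that $2^e\Psi_{ij}$ has integer coefficients, for some $e$
independent of $i$ and $j$. Hence $2^e\Psi_{ij}=F_{h_{ij}}$ with $h_{ij}\in L^*$.
By~\eqref{eq:transport}, the second identity shows that
$\sqrt{D_i}\,\|h_{ij}\|_{t_i}$ is bounded. Thus $h_{ij}\in S_{t_i}(i)$ for large
$i$. But the forms $F_{h_{i1}},\dots,F_{h_{is}}$ have no common non-zero rational
zero, which contradicts~\eqref{eq:contra}.
\end{proof}

\subsection{The proof of Theorem~\ref{thm:spectrum}}

Put $\eta=\sqrt\eps$, and let $R_0$ be given by Lemma~\ref{lem:short}. Put
\[
 \tau=1+2\log R_0,\qquad R=e^\tau R_0,\qquad \Delta_0=\max(2R^4,\eps^{-2}).
\]
Choose $P\ge\Delta_0$ so large that the conditions on the size of $D$ in
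Lemmas~\ref{lem:exact} and~\ref{lem:short}, and in Lemma~\ref{lem:sep} with $eR$
in place of $R$, hold whenever $D>P$. Suppose that all the prime factors of $D$
exceed $P$. In particular, $D$ is odd.

Every element of $\Sigma_D$ exceeding $\eps$ comes from a form with
$\Delta\le\Delta_0$. By Lemmas~\ref{lem:embed} and~\ref{lem:exact}, it is
$\nu(\theta)^2/D$ for some $\theta$.

Conversely, suppose that $\nu(\theta)>\eta\sqrt D$. It will be shown that
$\theta$ is an end of a lattice carrying an inert form with
$\Delta\le\Delta_0$. There is a $\rho>0$ such that
$c(r)|\theta-r|>\eta\sqrt D$ whenever $|\theta-r|<\rho$. By~\eqref{eq:wr}, these
$r$ satisfy
\[
 \|w_r\|_t\ge2c(r)|\theta-r|>\eta\sqrt D
\]
for all $t$, while all other $r$ satisfy $\|w_r\|_t\ge e^t\rho^2$. Also
$\|u_\infty\|_t=e^t$. Hence there is a $t_0$ such that $(\theta,t)$ is
$\eta$-deep for all $t\ge t_0$.

\paragraph{The short vectors lie in one plane.}
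We claim that $S_t(R)$ contains two independent vectors for each $t\ge t_0$.
By~\eqref{eq:norms}, it contains both $S_t(R_0)$ and $S_{t+\tau}(R_0)$, and by
Lemma~\ref{lem:short} neither of these is $\{0\}$. If the claim failed, they
would span the same line, and a primitive vector $h=(a,z,c)$ of $L^*$ on that
line would belong to both.

By Lemma~\ref{lem:short}, the rational quadratic space $h^\perp$ would be
anisotropic. It has dimension $5$, so by Meyer's theorem it would be definite.
Then $q(h)<0$, and so $q(h)\le-1/D$. By~\eqref{eq:qX}, $cX\ge1/D$, whence
\[
 \frac{R_0^2}{D}\ge\|h\|_t\,\|h\|_{t+\tau}\ge e^{-t}|c|\cdot e^{t+\tau}|X|
 \ge\frac{e^\tau}{D}.
\]
This contradicts the choice of $\tau$, and the claim follows.

If $t,t'\ge t_0$ and $|t-t'|\le1$, then $S_t(R)$ and $S_{t'}(R)$ both lie in
$S_t(eR)$, which spans at most a plane by Lemma~\ref{lem:sep}. Therefore
$S_t(R)$ spans the same plane for all $t\ge t_0$. Let $\Pi$ be the intersection
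of this plane with $L^*$. Let $f$ be the form $Dq$ in a basis of $\Pi$, and let
$\Delta$ be its discriminant. Since $\Pi$ contains two independent vectors of
$S_t(R)$, it follows from~\eqref{eq:norms} that $|\Delta|\le2R^4\le\Delta_0$.

\paragraph{The form is indefinite and inert.}
As $\Pi\supset S_t(R_0)$, the rational space $\Pi^\perp$ is anisotropic by
Lemma~\ref{lem:short}. In particular $\Pi\cap\Pi^\perp=0$, so that
$\Delta\ne0$. A prime $p\mid D$ exceeds $|\Delta|$, so $f$ is non-degenerate
modulo $p$. By Lemma~\ref{lem:dual}, it is then anisotropic modulo $p$, that is,
$(\Delta/p)=-1$.

Suppose that $\Delta<0$. Then $\Pi^\perp$ has signature $(3,1)$, so by the
Hasse--Minkowski theorem it is anisotropic over some $\Q_\ell$. Its determinant
is $\Delta$ up to a square, and an anisotropic quaternary form over $\Q_\ell$ has
square determinant. Thus $\Delta$ is a square in $\Q_\ell$, and
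$\Pi\otimes\Q_\ell$ is a hyperbolic plane. By Witt cancellation,
$\Pi^\perp\otimes\Q_\ell$ is isometric to the norm form of $B\otimes\Q_\ell$.
This form is therefore anisotropic, so $\ell\mid D$. But then
$(\Delta/\ell)=-1$, a contradiction. Hence $\Delta>0$, and $f$ is inert for $D$.

\paragraph{The quaternion $\theta$ is an end of $\Pi$.}
Let $t\ge t_0$, and take independent $h,h'\in S_t(R)$. The form $Dq(xh+yh')$ is
indefinite and integral, and belongs to a finite set depending only on $R$. Hence
there is an $R'$, independent of $t$, and a vector $h_t=(a,z,c)\in\Pi$ with
\[
 q(h_t)\le-1/D,\qquad \|h_t\|_t\le R'/\sqrt D .
\]
As $t\to\infty$, the second inequality shows that $X\to0$ and that
$|z-c\theta|$ is bounded. The first gives $cX\ge1/D$, so that $|c|\to\infty$. In
the coordinates $(X,\,z-c\theta,\,c)$, the vector $h_t/c$ therefore tends to
$(0,0,1)$, which is $u_\theta$. Thus $u_\theta\in\Pi\otimes\R$, and $\theta$ is
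an end of $\Pi$.

\medskip
Lemma~\ref{lem:exact} now gives $\nu(\theta)^2/D=\mu/\Delta\in\Sigma_D$. Moreover
$\theta\in B+B\sqrt\Delta$, and $\mu/\Delta>\eps$ forces $\Delta<\eps^{-2}$. This
completes the proof of Theorem~\ref{thm:spectrum}.

\section{Hurwitz's theorem for prime discriminants}\label{sec:primes}

\subsection{The proof of Theorem~\ref{thm:primes}}

By Theorem~\ref{thm:spectrum}, for each $\eps>0$ and all large $p$,
\begin{equation}\label{eq:max}
 \max\bigl(C_p^2/p,\ \eps\bigr)=\max\bigl(\kappa(p),\ \eps\bigr).
\end{equation}
This gives the asymptotic formula. It also shows that $C_p^2=\kappa(p)p$ for all
large $p$ with $\kappa(p)>\eps$.

For a prime $\ell$, the form $x^2-\ell y^2$ has $\mu/\Delta=1/(4\ell)$. So if $p$
is large and $\kappa(p)\le\eps$, then $(\ell/p)=1$ for every prime
$\ell<1/(4\eps)$. The primes $p$ with this property have density $2^{-k}$, where
$k$ is the number of such $\ell$. Letting $\eps\to0$ shows that the primes with
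$C_p^2\ne\kappa(p)p$ have density zero.

Finally, $\mu/\Delta\ge1/8$ forces $\Delta\le64$. Inspection of the reduced forms
of non-square discriminant in this range leaves the following classes.
\[
\begin{array}{c|ccccc}
 f& x^2+xy-y^2& 3y^2-x^2& 5y^2-xy-x^2& x^2-2y^2& 8y^2-x^2\\ \hline
 \Delta&5&12&21&8&32\\
 \mu&1&2&3&1&4\\
 \mu/\Delta&1/5&1/6&1/7&1/8&1/8
\end{array}
\]
The explicit values now follow from~\eqref{eq:max} with $\eps=1/9$.

\subsection{The cases which remain}\label{subsec:remaining}

Lemma~\ref{lem:short} is proved by compactness, so no value of $P$ is obtained.
For the same reason, the exact constant is not determined along sequences of
primes on which $\kappa(p)$ tends rapidly to $0$. When $D$ has small prime
factors, they may divide $\Delta$ and the plane $\Pi$ may be definite. For these
discriminants only Theorem~\ref{thm:lower} is asserted. The corresponding problem
for imaginary quadratic fields is not touched, since there the groups $\bH_i$
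become tori and Theorem~\ref{thm:GO} does not apply.

\end{document}
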